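\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\Lie{{\rm Lie}}
\def\Sym{{\bf Sym}}
\def\maj{{\rm maj}}
\def\<{\langle}
\def\>{\rangle}
\def\C{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathcal P}}
\def\cc{{\sf c}}
\def\DD{{\sf D}}
\def\shuffle{\mathbin{\sqcup\!\sqcup}}

\title{Multiplicity-free Lie idempotents and bicolored trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menous, Novelli and Thibon have constructed $p(n-1)=e^{O(\sqrt n)}$ Lie idempotents
of the descent algebra of $\mathfrak S_n$ which are, up to normalization, sums of distinct
elements of the Poincaré-Birkhoff-Witt basis. We characterize all such sums by a four-term
relation on bicolored trees, and construct at least $1.3^n$ linearly independent ones.
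We then disprove the natural guess that they span all the Lie elements of the descent algebra.
This holds for $n\le 7$, but Klyachko's idempotent lies outside their span for every $n\ge 13$,
and the span has an exponentially small fraction of the full dimension.
\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

Let $\Lie(n)$, $n\ge2$, be the multilinear part of the free Lie algebra over $\C$ on the letters
$1,\ldots,n$, regarded as a subspace of $\C\mathfrak S_n$. A bracketing of these letters is a
complete binary tree $t$ with labelled leaves. It is called admissible when every subtree
carries its least label on its first leaf and its greatest label on its last leaf. The
admissible bracketings form the Poincaré-Birkhoff-Witt (PBW) basis of $\Lie(n)$ \cite{ST}.
We write $\cc_t$ for the sum of those of shape $t$.

An element of $\C\mathfrak S_n$ lies in the descent algebra $\Sigma_n$ when the coefficient of a
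permutation depends only on its descent set. The space $\PP_n=\Lie(n)\cap\Sigma_n$ is the space
of primitive noncommutative symmetric functions of degree $n$, and is spanned by the Lie
idempotents of $\Sigma_n$ \cite{NCSF1}. Its dimension is
\begin{equation}
\ell_n=\frac1n\sum_{d|n}\mu(d)2^{n/d}\sim\frac{2^n}{n}.
\end{equation}

Call an element of $\PP_n$ \emph{multiplicity-free} if it is a sum of distinct PBW elements.
Every nonzero such element is a multiple of a Lie idempotent (Section \ref{sec:mf}).
Let $m_n$ be the dimension of their span. The first examples beyond the Dynkin elements
came from the Catalan idempotents of \cite{MNT13}, whose PBW expansion was found in \cite{FMNT}.
The main result of Menous, Novelli and Thibon \cite{MNT} refines these into multiplicity-free
elements $\DD_\lambda$, one for each partition $\lambda$ of $n-1$. It gives
$m_n\ge p(n-1)=e^{O(\sqrt n)}$, and we know of no better bound in the literature.

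The purpose of this paper is to determine how far this construction can be taken.
We begin with a necessary and sufficient condition for a combination of PBW elements to belong to
$\Sigma_n$: its coefficients must be given by a function on bicolored trees satisfying a
four-term relation (Theorem \ref{th:crit}). The theorem on the $\DD_\lambda$ is an immediate
consequence. By combining this criterion with the color of a weighted centroid, we obtain
exponentially many independent multiplicity-free elements (Theorem \ref{th:lower}).

One may then hope for a multiplicity-free basis of $\PP_n$, and there is one for $n\le7$.
However, multiplicity-free elements satisfy additional linear identities, which
Klyachko's idempotent violates for all $n\ge13$ (Theorem \ref{th:kl}). These identities
also give an upper bound (Theorem \ref{th:upper}). Altogether, for $n\ge4$,
\begin{equation}\label{eq:main}
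1.3^{\,n}\ \le\ m_n\ \le\ 2^n\,(1-2^{-27})^{\lfloor n/27\rfloor}.
\end{equation}
Thus $m_n$ grows exponentially, at a rate strictly smaller than that of $\ell_n$.
Finally, allowing larger integer coefficients does not help: any spanning family of integral
elements of $\PP_n$ has an exponentially large coefficient (Theorem \ref{th:bounded}).
We do not determine the exact growth rate of $m_n$, nor whether $m_n=\ell_n$ for $8\le n\le12$.
Unlike the $\DD_\lambda$, our new elements do not have disjoint supports.

Section \ref{sec:crit} builds on earlier work. Bandiera and Schätz \cite{BS} proved that the PBW
coefficients of the Eulerian idempotent depend only on unrooted trees, and Foissy, Menous, Novelli
and Thibon \cite{FMNT} proved that every element of $\PP_n$ lies in a Lie algebra with a basis
indexed by bicolored trees. The pairing that we use is the one studied by Tourtchine \cite{To} and
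Sinha \cite{Si}. The four-term relation is an instance, modulo products, of Féray's
cyclic inclusion-exclusion \cite{Fe}, and Theorem \ref{th:crit} is a Lie counterpart of his
description of the relations between the quasi-symmetric functions of bipartite graphs.

\section{The PBW basis and bicolored trees}\label{sec:crit}

\subsection{Pairing graphs with Lie polynomials}

Let $g$ be an acyclic directed graph whose vertices carry letters. Denote by $\omega(g)$ the sum
of the words read along its linear extensions. For a noncommutative polynomial $P$, set
\begin{equation}
\<g,P\>=(P,\omega(g)),
\end{equation}
where $(\ ,\ )$ is the bilinear form for which words are orthonormal.

A \emph{bicolored} graph has its vertices properly colored in black and white. Unless otherwise
stated, its edges are directed from black to white. A \emph{square} is a connected bicolored
graph with exactly one cycle, this cycle having length four. We always denote the edges of the
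cycle by $e_1,e_2,e_3,e_4$, in cyclic order.

\begin{lemma}\label{lem:rules}
Let $P$ be a Lie polynomial.
\begin{enumerate}
\item[(a)] If $g$ is disconnected, then $\<g,P\>=0$.
\item[(b)] Reversing an edge of a directed tree $g$ changes the sign of $\<g,P\>$.
\item[(c)] Let $g$ be a directed tree containing $i\to j\to k$, and let $g',g''$ be obtained by
replacing one or the other of these two edges by $i\to k$. Then $\<g,P\>=\<g',P\>+\<g'',P\>$.
\item[(d)] For a square $G$,
$\<G-e_1,P\>+\<G-e_3,P\>=\<G-e_2,P\>+\<G-e_4,P\>$.
\end{enumerate}
\end{lemma}

\Proof Lie polynomials are orthogonal to proper shuffles \cite[Th.~3.1]{Re}, which gives (a).
The linear extensions of $g-e$ are those of $g$ together with those of $g$ with $e$ reversed,
whence (b).

Suppose that $G$ is connected with a single undirected cycle, and that reversing two edges $e,e'$
turns it into a directed cycle. No total order violates both $e$ and $e'$ while respecting
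the other edges, so that
\[
\omega(G)-\omega(G-e)-\omega(G-e')+\omega(G-e-e')=0.
\]
The last graph is disconnected. Hence $\<G,P\>=\<G-e,P\>+\<G-e',P\>$.
For (c), apply this to $G=g\cup\{i\to k\}$, for which $\omega(G)=\omega(g)$.
For (d), apply it to $\{e_1,e_3\}$ and to $\{e_2,e_4\}$. \qed

\subsection{The dual of the PBW basis}

Let $\pi$ be an admissible bracketing of shape $t$. For each internal node, draw an edge from the
first to the last leaf of its subtree. By induction, this defines a tree $g(\pi)$ on
$\{1,\ldots,n\}$. It is \emph{alternating} in the sense of \cite{GGP}: its edges are increasing, and
it has no directed path of length two. Color its sources (the left leaves of $t$) in black and its
sinks in white. The underlying unlabelled bicolored tree depends only on $t$, and is denoted by
$\tau(t)$.

Every bicolored tree is of this form, and any prescribed edge can be made to correspond to the
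root of $t$. Indeed, remove that edge, and apply the same statement to each nontrivial component,
with an edge incident to the removed one.

\medskip
{\footnotesize
For example, $g([[1,3],[[2,4],5]])$ is the path $3\leftarrow1\to5\leftarrow2\to4$.
}
\medskip

\begin{proposition}\label{prop:dual}
The coefficient of a PBW element $\pi$ in $L\in\Lie(n)$ is $\<g(\pi),L\>$.
\end{proposition}

\Proof Let $L_1,L_2$ be multilinear Lie polynomials on complementary sets $V_1,V_2$, and let
$g_1,g_2$ be the restrictions of a directed tree $g$ to these sets. Then $\<g,L_1L_2\>$ is
$\<g_1,L_1\>\<g_2,L_2\>$ if no edge goes from $V_2$ to $V_1$, and is zero otherwise. By Lemma
\ref{lem:rules}(a), $\<g,[L_1,L_2]\>$ vanishes unless exactly one edge joins $V_1$ and $V_2$.
If this edge goes from $V_1$ to $V_2$, its value is $\<g_1,L_1\>\<g_2,L_2\>$.

Now let $\pi=[\pi_1,\pi_2]$ and $\pi'=[\pi'_1,\pi'_2]$ be admissible. The edge $1\to n$ of $g(\pi)$
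joins the letters of $\pi'_1$ to those of $\pi'_2$, and its removal leaves $g(\pi_1)$ and $g(\pi_2)$.
So $\<g(\pi),\pi'\>=0$ unless $\pi_i$ and $\pi_i'$ have the same letters, in which case it equals
$\<g(\pi_1),\pi'_1\>\<g(\pi_2),\pi'_2\>$. By induction, $\<g(\pi),\pi'\>=\delta_{\pi\pi'}$. \qed

\subsection{A criterion for membership in the descent algebra}

Let $W_n$ be the space of functions $f$ on unlabelled bicolored trees with $n$ vertices such that
\begin{equation}\label{eq:4T}
f(G-e_1)+f(G-e_3)=f(G-e_2)+f(G-e_4)
\end{equation}
for every square $G$ with $n$ vertices.

\begin{theorem}\label{th:crit}
The map
\begin{equation}
f\longmapsto L_f=\sum_t f(\tau(t))\,\cc_t
\end{equation}
is an isomorphism from $W_n$ onto $\PP_n$. Moreover, $\<g,L_f\>=f(g)$ for every alternating tree
$g$ on $\{1,\ldots,n\}$.
\end{theorem}

\Proof Let $L\in\PP_n$. The number of linear extensions of a naturally labelled poset with a given
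descent set does not depend on the natural labelling \cite[\S3.13]{EC1}. So for alternating $g$,
the number $\<g,L\>$ is a function $f$ of the unlabelled bicolored tree. Labelling a square with
its black vertices first, we see from Lemma \ref{lem:rules}(d) that $f\in W_n$.
By Proposition \ref{prop:dual}, $L=L_f$.

Conversely, let $f\in W_n$. We first prove that $\<g,L_f\>=f(g)$ for alternating $g$. Both sides
satisfy the four-term relation for increasingly labelled squares, and they agree on the $g(\pi)$.
It suffices therefore to show that, modulo these relations, every alternating tree is a combination
of the $g(\pi)$.

If $1$ and $n$ are not adjacent, the path between them starts with $1\to w\leftarrow b\to w'$.
Adding the edge $1\to w'$ gives an increasingly labelled square. Its relation expresses $g$ in terms
of three alternating trees in which $1$ is closer to $n$. We may thus assume that $1\to n$ is an
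edge. By induction on $n$, the two components of its complement reduce to trees $g(\pi_1)$ and
$g(\pi_2)$, and this reduces $g$ to trees $g([\pi_1,\pi_2])$.

Next, for any tree $g$ with increasing edges, $\<g,L_f\>$ depends only on the unlabelled directed
tree. This has just been proved for alternating $g$. Otherwise, Lemma \ref{lem:rules}(c) replaces $g$
by two trees with increasing edges and a larger value of $\sum_{i\to j}(j-i)$. The same replacement
applies to any other increasing labelling of $g$, and we conclude by descending induction on this sum.

Finally, the coefficient of a permutation $\sigma$ in $L_f$ is its pairing with the path
$\sigma_1\to\cdots\to\sigma_n$. Reversing the edges at the $d$ descents multiplies it by $(-1)^d$,
and yields a path with increasing edges whose shape depends only on the descent set.
Hence $L_f\in\Sigma_n$. The map is injective since $t\mapsto\tau(t)$ is onto. \qed

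\subsection{Multiplicity-free elements}\label{sec:mf}

Call $f\in W_n$ \emph{Boolean} if its values lie in $\{0,1\}$. By Theorem \ref{th:crit}, the
multiplicity-free elements are exactly the $L_f$ with $f$ Boolean.

The Lie algebra $\bigoplus\PP_n$ is freely generated by the Dynkin elements $\Psi_n$, and $L\in\PP_n$
is a Lie idempotent if and only if $L-\frac1n\Psi_n$ is a sum of commutators \cite{NCSF1}.
The coefficient of the identity permutation is a character of $\Sym$, equal to $1$ on $\Psi_n$.
The condition therefore says that this coefficient is $\frac1n$. As the identity has
coefficient $1$ in each $\cc_t$, we see that for a Boolean $f\neq0$,
\begin{equation}
\frac{1}{nN}L_f,\qquad N=\sum_tf(\tau(t)),
\end{equation}
is a Lie idempotent.

A bicolored tree has \emph{type} $(k,l)$ if it has $k$ black and $l$ white vertices.
Since \eqref{eq:4T} is homogeneous, $W_n$ is the direct sum of the spaces $W_{k,l}$ of functions
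supported on one type. Let $B_{k,l}$ be the span of the Boolean functions of $W_{k,l}$. Then
$m_n=\sum_{k+l=n}\dim B_{k,l}$.

Removing either of the two cycle edges at a white vertex of a square gives the same white degrees.
So every function of the partition formed by the white degrees satisfies \eqref{eq:4T}.
The white degrees of $\tau(t)$ are the lengths of the maximal right branches of $t$, that is, the
nonzero arities of the associated plane tree. The indicator function of a partition $\lambda$
thus gives the element $\DD_\lambda$, and we recover the theorem of \cite{MNT}.

The same argument applies to black degrees. Any two partitions of $n-1$, with $k$ and $l$ parts,
$k+l=n$, are the black and white degrees of some tree (remove a leaf and use induction).
So only the constants are common to both families, and
\begin{equation}\label{eq:deg}
\dim B_{k,l}\ \ge\ p(n-1,k)+p(n-1,l)-1,
\end{equation}
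where $p(m,k)$ counts the partitions of $m$ into $k$ parts.

\medskip
{\footnotesize
For example, the black degrees $(2,2)$ give the element
\[
[[1,[[2,3],4]],5]+[[1,2],[[3,4],5]]+[[1,3],[[2,4],5]]+[[1,4],[[2,3],5]]
\]
of $\Sigma_5$. It is a proper part of $\DD_{(211)}$, and is $10$ times a Lie idempotent.
}

\section{An exponential family of idempotents}

\subsection{The color of the centroid}

Fix a type $(k,l)$. Give a weight $\alpha>0$ to black vertices and a weight $\beta>0$ to white
ones, in such a way that no set of vertices has exactly half of the total weight. In a tree of
this type, let each edge point to its heavier side. Exactly one vertex has all its edges pointing
to it, the \emph{centroid}.

\begin{lemma}\label{lem:centroid}
The function $b$ equal to $1$ if the centroid is black, and to $0$ if it is white, belongs to
$W_{k,l}$.
\end{lemma}

\Proof Let $G$ be a square, with cycle $v_1v_2v_3v_4$ and $e_i=v_iv_{i+1}$. Let $V_i$ be the tree
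hanging from $v_i$, including $v_i$. The edges of the $V_i$ point the same way in the four trees
$G-e_j$. If some $V_i$ has more than half of the weight, the centroid lies in $V_i$ and is the same
in the four trees.

Otherwise, the centroid of $G-e_j$ is an endpoint of the middle edge $e_{j+2}$ of the remaining
path. In both $G-e_1$ and $G-e_3$, this edge separates $V_2\cup V_3$ from $V_4\cup V_1$. If, say,
the former is heavier, the centroids are $v_3$ and $v_2$, which have opposite colors. Hence the
left-hand side of \eqref{eq:4T} is $1$, and so is the right-hand side, for the same reason. \qed

\begin{proposition}\label{prop:small}
For $2\le n\le7$, the space $\PP_n$ has a multiplicity-free basis.
\end{proposition}

\Proof Summing \eqref{eq:deg} gives $m_n\ge 2p(n-1)-n+1$. For $n=2,\ldots,7$, this is
$1,2,3,6,9,16$, while $\ell_n=1,2,3,6,9,18$. For $n=7$, take $\alpha=\beta$, and attach two white leaves to the path
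${\bullet}{-}{\circ}{-}{\bullet}{-}{\circ}{-}{\bullet}$. If both are attached to the first
vertex, the centroid is white. If one is attached to the first vertex and the other to the middle
one, it is black. These two trees have the same black degrees and the same white degrees.
So $b$ improves \eqref{eq:deg} by one in type $(3,4)$, and symmetrically in type $(4,3)$. \qed

\subsection{Brackets}

For an edge $e$ of $\tau$, let $\tau_e^\bullet$ and $\tau_e^\circ$ be the components of $\tau-e$
containing its black and its white end. For $f_i\in W_{k_i,l_i}$, extended by zero to the other
types, set
\begin{equation}\label{eq:bracket}
[f_1,f_2](\tau)=\sum_e\big(f_1(\tau_e^\bullet)f_2(\tau_e^\circ)-f_2(\tau_e^\bullet)f_1(\tau_e^\circ)\big).
\end{equation}
This function satisfies \eqref{eq:4T}. Indeed, the terms coming from an edge outside the cycle
satisfy it because $f_1$ and $f_2$ do. The other terms come in pairs: $e_j$ in $G-e_i$, and $e_i$ in
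$G-e_j$. If $e_i$ and $e_j$ are adjacent, the two terms are equal and lie on opposite sides of
\eqref{eq:4T}. If not, they are opposite and lie on the same side.

A bracket of Boolean functions has values of both signs. The centroid allows us to correct them.

\begin{proposition}\label{prop:bracket}
Suppose that $k_1>k_2$ and $l_1<l_2$, and that $k=k_1+k_2$ and $l=l_1+l_2$ are not both even. Then
\begin{equation}
[B_{k_1,l_1},B_{k_2,l_2}]\subseteq B_{k,l}.
\end{equation}
More precisely, there is a Boolean $b\in W_{k,l}$ such that $b-[f_1,f_2]$ is Boolean for all Boolean
$f_i\in W_{k_i,l_i}$.
\end{proposition}

\Proof Call \emph{cut} an edge which separates a tree into components $\tau_1,\tau_2$ of types
$(k_1,l_1)$ and $(k_2,l_2)$. Two distinct cuts would split the tree into three nonempty parts, the
outer ones being each of one of these types. They cannot be of different types, since the middle
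part is nonempty. They cannot be of the same type, since $2k_1>k$ and $2l_2>l$. So there is at most one cut.

Take $\alpha=l_2-l_1+\varepsilon$ and $\beta=k_1-k_2$, with $\varepsilon>0$ small and irrational.
As $k$ and $l$ are not both even, no set of vertices has half of the weight. Let $b$ be given by Lemma
\ref{lem:centroid}. On a tree without a cut, $b-[f_1,f_2]=b$.

On a tree with a cut, the weight of $\tau_1$ exceeds that of $\tau_2$ by $\varepsilon(k_1-k_2)$, which
is less than the weight of any vertex. So the centroid is the end of the cut lying in $\tau_1$.
The value of $b-[f_1,f_2]$ is $1-f_1(\tau_1)f_2(\tau_2)$ if this vertex is black, and
$f_1(\tau_1)f_2(\tau_2)$ if it is white. \qed

\subsection{Counting}

\begin{theorem}\label{th:lower}
For every $n\ge4$, the descent algebra $\Sigma_n$ contains at least $1.3^{\,n}$ linearly independent
Lie idempotents, each proportional to a sum of distinct PBW elements.
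\end{theorem}

\Proof For $4\le n\le9$, the bound $m_n\ge2p(n-1)-n+1$ suffices. For $n\ge10$, let
\begin{equation}
\mu_n=\min_r\sum_{k\equiv r\ ({\rm mod}\ 6)}\dim B_{k,n-k},
\end{equation}
where $r$ runs over all residues if $n$ is odd, and over odd residues if $n$ is even.
Since $m_n\ge3\mu_n$, it is enough to prove $2\mu_n\ge1.3^n$. For $10\le n\le20$, this follows
from \eqref{eq:deg}, which gives the second row of the table below.
\[
\begin{array}{c|ccccccccccc}
n&10&11&12&13&14&15&16&17&18&19&20\\ \hline
\mu_n\ge&9&11&15&18&23&33&52&66&93&124&152\\
\lceil 1.3^n/2\rceil&7&9&12&16&20&26&34&44&57&74&96
\end{array}
\]
For $n\ge21$, write $n=n_1+n_2$, with $0\le n_1-n_2\le2$ and $n_1,n_2$ not both even. Then
$n_2\ge10$, and the theorem will follow by induction from
\begin{equation}\label{eq:super}
\mu_n\ge2\mu_{n_1}\mu_{n_2}.
\end{equation}

Fix a residue $r$ allowed for $n$. We consider pairs of types $(k_i,l_i)$ with $k_i+l_i=n_i$ and
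$k_1+k_2\equiv r \pmod 6$, subject to a parity condition. If $n$ is odd, we require $k_i$ to be odd
for the index $i$ such that $n_i$ is even. If $n$ is even, so that $n_1$, $n_2$ and $r$ are odd,
we require $k_1$ to be odd and $k_2$ to be even.

This leaves three pairs of residues for $(k_1,k_2)$, all allowed for $n_1$ and $n_2$. Their
differences are the three residues having the parity of $r$. Proposition \ref{prop:bracket} applies,
after exchanging the two types if necessary, unless $0\le k_1-k_2\le n_1-n_2$. This interval
contains at most one integer of the parity of $r$. So the proposition applies to all the types in
at least two of the three pairs of residues. Summing over these types, the bracket defines a map
\[
\bigoplus B_{k_1,l_1}\otimes B_{k_2,l_2}\longrightarrow\bigoplus_{k\equiv r}B_{k,n-k}
\]
whose source has dimension at least $2\mu_{n_1}\mu_{n_2}$.

It remains to see that this map is injective. Regard an element $\Phi$ of the source as a function of pairs
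$(\tau_1,\tau_2)$ of trees, and take such a pair, of one of the types under consideration. Choose a
vertex of $\tau_1$ whose removal leaves components of size at most $n_1/2<n_2$, and join it to a
vertex of $\tau_2$ of the other color. In the resulting tree, every edge but the new one has a side
with fewer than $n_2$ vertices. By \eqref{eq:bracket}, the image of $\Phi$ takes the value
$\pm\Phi(\tau_1,\tau_2)$ on this tree. (When $n_1=n_2$, the term with $\tau_1$ and $\tau_2$
exchanged vanishes by the parity condition.) This proves \eqref{eq:super}. \qed

\section{Obstructions to a multiplicity-free basis}

\subsection{A cubic identity}

In this section, rooted trees are bicolored and have a black root. We multiply them by identifying
their roots, and extend this product bilinearly. A function $f\in W_n$ is evaluated on
combinations of rooted trees with $n$ vertices by forgetting the root.

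Fix $j\ge0$. Let $G$ be the square with cycle $\rho,v,\nu,u$, where $\rho$ and $\nu$ are black, in which
$u$ carries $j$ black leaves and $v$ carries $j+1$. Root it at $\rho$, let $e_1=\rho v$, $e_2=v\nu$,
$e_3=\nu u$, $e_4=u\rho$, and put $Z_i=G-e_i$. With the leaves omitted, these trees are
\[
Z_1=\rho{-}u{-}\nu{-}v,\quad Z_2=v{-}\rho{-}u{-}\nu,\quad
Z_3=u{-}\rho{-}v{-}\nu,\quad Z_4=\rho{-}v{-}\nu{-}u.
\]
By \eqref{eq:4T}, every $f\in W_n$ vanishes on the multiples of $Z_1-Z_2+Z_3-Z_4$. Set
\begin{equation}
Q=(Z_1+Z_3)(Z_1-Z_2)(Z_1-Z_4).
\end{equation}

\begin{proposition}\label{prop:cubic}
If $f\in W_n$ is Boolean, then $f(Q\tau)=0$ for every rooted tree $\tau$ such that $Q\tau$ has $n$
vertices.
\end{proposition}

\Proof We first show that if a real symmetric $3\times3$ matrix $M$ satisfies $y^{\sf T}Mz=\pm1$ for all
$y,z\in\{\pm1\}^3$, then
\begin{equation}\label{eq:M}
|M_{12}|+|M_{13}|+|M_{23}|\le\tfrac12.
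\end{equation}
A linear form with values $\pm1$ on the cube has integer coefficients whose squares sum to $1$.
So each $Mz$ is, up to sign, a coordinate vector. It follows that the entries of $M$ lie in
$\frac12\ZZ$ and that its row sums are integers. Averaging $(y^{\sf T}Mz)^2$ gives $\sum M_{ab}^2=1$.
Hence the off-diagonal entries are $0$ or $\pm\frac12$. If, say, $M_{12}$ and $M_{13}$ were both
nonzero, the only nonzero entries would be these and their transposes, and the second row would have
sum $\pm\frac12$. This proves \eqref{eq:M}.

Now let $h=2f-1\in W_n$. The formula $H(X,X',X'')=h(XX'X''\tau)$ defines a symmetric trilinear form on the
real span of the $Z_i$ modulo $Z_1-Z_2+Z_3-Z_4$. Put
\[
w_1=\tfrac12(Z_1+Z_3),\qquad w_2=\tfrac12(Z_1-Z_2),\qquad w_3=\tfrac12(Z_1-Z_4).
\]
In the quotient, the eight vectors $w_s=s_1w_1+s_2w_2+s_3w_3$, $s\in\{\pm1\}^3$, are the $\pm Z_i$.
As $h$ takes the values $\pm1$ on trees, each matrix $M^s_{ab}=H(w_a,w_b,w_s)$ satisfies \eqref{eq:M}.
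By the symmetry of $H$, the number $\gamma=H(w_1,w_2,w_3)$ is the average over $s$ of each of
$s_3M^s_{12}$, $s_2M^s_{13}$ and $s_1M^s_{23}$. Therefore $|\gamma|\le\frac16$.

On the other hand, the coefficients of $Q$ sum to zero, so that
$\gamma=\frac18h(Q\tau)=\frac14f(Q\tau)$. Since $f(Q\tau)$ is an integer, it vanishes. \qed

\subsection{Klyachko's idempotent}

Let $\zeta$ be a primitive $n$th root of unity. Klyachko's Lie idempotent \cite{Kl,Re} is the element
$\kappa_n=\frac1n\sum_\sigma\zeta^{\maj(\sigma)}\sigma$ of $\PP_n$.

\begin{theorem}\label{th:kl}
For every $n\ge13$, $\kappa_n$ is not a linear combination of multiplicity-free elements.
In particular, $m_n<\ell_n$.
\end{theorem}

\Proof Write $\kappa_n=L_f$. Let $\tau$ be a rooted tree with $n$ vertices and root $\rho$, and let
$h_v$ be the size of the subtree of $v$. We claim that
\begin{equation}\label{eq:klhook}
f(\tau)=\prod_{v\ne\rho\ {\rm black}}\frac1{1-\zeta^{h_v}}\
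\prod_{v\ {\rm white}}\frac{-\zeta^{h_v}}{1-\zeta^{h_v}}.
\end{equation}
Label $\tau$ as an alternating tree, and redirect all its edges towards the root. By Lemma
\ref{lem:rules}(b), this produces one sign for each white vertex. The decreasing edges are now those
leaving a white vertex. The $q$-hook formula of Björner and Wachs \cite{BW} gives, for the sum over the
linear extensions of this tree,
\[
\sum_\sigma q^{\maj(\sigma)}=(q)_{n-1}\,\frac{\prod_{v\ {\rm white}}q^{h_v}}{\prod_{v\ne\rho}(1-q^{h_v})},
\qquad (q)_m=\prod_{i=1}^m(1-q^i).
\]
Since $(\zeta)_{n-1}=n$, we obtain \eqref{eq:klhook}.

The right-hand side of \eqref{eq:klhook} makes sense for all rooted trees whose branches have fewer than
$n$ vertices. It is nonzero and multiplicative. Take $j=0$, so that $Q$ has $13$ vertices, and write
$[m]=1+\zeta+\cdots+\zeta^{m-1}$. Up to the common factor $\zeta^4/(\zeta)_4$, its values on
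$Z_1,Z_2,Z_3,Z_4$ are
\[
\zeta^2,\qquad(1+\zeta^2)[3],\qquad[2][4],\qquad\zeta[3].
\]
The three factors of $Q$ thus evaluate to $[3]^2$, $-[5]$ and $-\zeta(1+\zeta^2)$, none of which is zero.
So $f(Q\tau)\ne0$ when $\tau$ is the root with $n-13$ white leaves, and we conclude by Proposition
\ref{prop:cubic}. \qed

\subsection{An exponential upper bound}

\begin{theorem}\label{th:upper}
For all $n\ge2$, we have $m_n\le2^n(1-2^{-27})^{\lfloor n/27\rfloor}$.
\end{theorem}

\Proof Let black and white vertices carry the letters $x$ and $y$. For $f\in W_n$, consider the Lie
polynomial
\[
P_f=\sum_{k+l=n}\frac1{k!\,l!}L_f(\underbrace{x,\ldots,x}_k,\underbrace{y,\ldots,y}_l).
\]
For $\tau$ of type $(k,l)$, the number $\<\tau,P_f\>$ is the average of $\<g,L_f\>$ over the labellings
$g$ of $\tau$ which give the labels $1,\ldots,k$ to the black vertices. These labellings are
alternating, so that $\<\tau,P_f\>=f(\tau)$. In particular, $f\mapsto P_f$ is injective.

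For a rooted tree $\tau$, let $\eta(\tau)$ be the sum of the words read along the orderings of its
non-root vertices in which parents precede their children. Then
$\eta(\tau\tau')=\eta(\tau)\shuffle\eta(\tau')$. By Lemma \ref{lem:rules}(b),
\begin{equation}\label{eq:reroot}
f(\tau)=(-1)^{k-1}(P_f,x\,\eta(\tau)),\qquad
(P_f,UxV)=(-1)^{|U|}(P_f,x(\tilde U\shuffle V)),
\end{equation}
where $U,V$ are words and $\tilde U$ is the mirror image of $U$.

Every word beginning with $y$ lies in the span of the $\eta(\tau)$. We prove this together with the
symmetric statement for white roots, by induction on the length, and then on the number $a$ of initial
letters $y$. Write the word as $y^aV$, with $V$ empty or beginning with $x$. By induction, $V$ comes from
trees with a white root, and grafting them on a new black root shows that $yV$ is in the span. So is
$y^{a-1}$, which is proportional to the image of a star. Now $y^{a-1}\shuffle yV$ is $a\,y^aV$ plus words
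of the form $y^{a'}x\cdots$ with $1\le a'<a$, and the claim follows.

Let $f$ be in the span of the Boolean functions. From Proposition \ref{prop:cubic} and
\eqref{eq:reroot}, we deduce that
\begin{equation}\label{eq:words}
\big(P_f,\ Uyx\,(\eta(Q)\shuffle V)\big)=0
\end{equation}
for every word $U$ and every word $V$ beginning with $y$.

Take $j=1$. Then $\eta(Z_1+Z_3)\ne0$ by positivity. Words beginning with $yy$ occur in $\eta(Z_2)$ but not in
$\eta(Z_1)$, and $yxxxyx$ occurs in $\eta(Z_4)$ but not in $\eta(Z_1)$. As the shuffle algebra has no zero
divisors, $\eta(Q)\ne0$. Its words have length $18$ and contain six letters $y$. They all end with $x$,
because the leaves of the $Z_i$ are black.

Order words lexicographically, with $y<x$, and let $K$ be the greatest word occurring in $\eta(Q)$.
Let $V=y^7V'$, and let $K'$ occur in $\eta(Q)$. Suppose that a shuffle of $K'$ and $V$ uses its first letter of $V$
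while a nonempty suffix $y^ix\cdots$ of $K'$ is left. Then $i\le6$, so this shuffle has $y^{i+1}$ where $K'V$ has $y^ix$,
and is smaller than $K'V$. Hence $KV$ is the greatest word occurring in $\eta(Q)\shuffle V$.

Thus \eqref{eq:words} expresses the coefficient in $P_f$ of any word containing the factor $yxKy^7$
in terms of coefficients of smaller words. So $P_f$ is determined by its coefficients on the words avoiding this
factor, which has length $27$. Cutting words into blocks of length $27$, we see that there are at most
$2^n(1-2^{-27})^{\lfloor n/27\rfloor}$ of them. \qed

\subsection{Larger coefficients}

Since the constant function $1$ belongs to $W_n$, the space $\PP_n$ is spanned by its elements with nonnegative
integer PBW coefficients. These coefficients cannot all be small.

\begin{theorem}\label{th:bounded}
There exists $\delta>0$ such that, for all large $n$, $\kappa_n$ is not a linear combination of elements of
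$\PP_n$ whose PBW coefficients are integers of absolute value at most $e^{\delta n}$.
\end{theorem}

\Proof Take $j=0$, and regard $Q$ as a polynomial in variables $z_1,\ldots,z_4$. Let $\mathcal A$ be the Banach
algebra of power series in these variables with absolutely summable coefficients, and let $J$ be the closed
ideal generated by $z_1-z_2+z_3-z_4$. The characters of $\mathcal A/J$ are the evaluations at the points of the compact set
\[
\Omega=\{z\in\C^4:\ |z_i|\le1,\ z_1+z_3=z_2+z_4\}.
\]
If $z\in\Omega$ and all $|z_i|=1$, then $z_1+z_3=0$ or $\{z_1,z_3\}=\{z_2,z_4\}$, so that $Q(z)=0$. By Dini's theorem,
there is an $s$ such that $R=Q\,(z_1z_2z_3z_4)^s$ has modulus less than $1$ on $\Omega$. By the spectral radius formula, there
is a $\theta\in(0,1)$ such that $R^m$ has norm at most $\theta^m$ in $\mathcal A/J$ for all large $m$.

Let $r=4s+3$ be the degree of $R$, and let $m=\lfloor(n-1)/(4r)\rfloor$. Let $\tau$ be the root with $n-1-4rm$ white
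leaves. Suppose that $f\in W_n$ has integer values bounded by $e^{\delta n}$. Send each monomial $F$ of degree $rm$ to
$f(F(Z_1,\ldots,Z_4)\tau)$, and the other monomials to $0$. This defines a linear form on $\mathcal A$, of norm at most $e^{\delta n}$, which
vanishes on $J$. Hence $|f(R^m\tau)|\le e^{\delta n}\theta^m$.

If $\delta<-(\log\theta)/(4r)$ and $n$ is large, this bound is less than $1$, so the integer $f(R^m\tau)$ is zero.
For the function \eqref{eq:klhook} of $\kappa_n$, the same quantity is a product of nonzero factors, as we saw in the
proof of Theorem \ref{th:kl}. \qed

\end{document}
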